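\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ul}{\underline{\lambda}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Sharp survival thresholds and optimal habitats]{Sharp survival thresholds and optimal habitats for (non)local logistic equations with Neumann conditions}
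\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best arrangement of resources for a population which moves in a closed niche by classical, fractional or mixed diffusion. This amounts to minimizing a principal eigenvalue among sign-changing weights with given average and given upper and lower bounds.

Dipierro, Proietti Lippi and Valdinoci decided when this minimum tends to zero as one of the bounds diverges. We find its order of magnitude on the whole range of the three parameters, and its exact asymptotics whenever the favorable or the hostile region becomes small, for every dimension and every type of diffusion.

If classical diffusion is present and one of the bounds diverges, the smaller region is asymptotically a half-ball centered on the boundary. Its position maximizes the mean curvature in dimension at least three, and a Robin function in dimension two.
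\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a population confined to an ecological niche~$\Omega$, whose individuals may combine short random steps with long jumps. Its growth rate~$m$ is positive in some parts of the niche and negative in others. When the niche is hostile on average, survival depends on how the resources are arranged. The purpose of this paper is to measure how much the best arrangement can achieve, and to describe it.

We work in the framework of~\cite{DPV}. Let $s\in(0,1)$ and $\alpha,\beta\ge0$, with $\alpha+\beta>0$. Let $\Omega\subset\R^n$ be bounded, open and of class~$C^1$, and connected if $\beta=0$. The density of the population solves
\begin{equation}\label{LOG}
-\alpha\Delta u+\beta(-\Delta)^su=(m-\mu u)u+\tau\,J\star u\qquad\text{in }\Omega,
\end{equation}
where $\mu$ accounts for competition and the convolution term for pollination. One imposes $\partial_\nu u=0$ on~$\partial\Omega$ if $\alpha>0$. If $\beta>0$, one imposes the nonlocal Neumann condition of~\cite{DRV}, that is
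\begin{equation}\label{EXT}
u(x)=\int_\Omega\frac{u(y)\,dy}{|x-y|^{n+2s}}\bigg/\int_\Omega\frac{dy}{|x-y|^{n+2s}}\qquad\text{for }x\notin\overline\Omega.
\end{equation}
For an open set $U$ we write $\Q(U):=\R^{2n}\setminus(\R^n\setminus U)^2$, and we set
\[
[u]_U^2:=\frac12\iint_{\Q(U)}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy,\qquad
\E(u):=\alpha\int_\Omega|\nabla u|^2+\beta[u]_\Omega^2 .
\]
If $\int_\Omega m<0$ and $m^+\not\equiv0$, the first positive eigenvalue of $-\alpha\Delta u+\beta(-\Delta)^su=\lambda mu$ is
\[
\lambda_1(m)=\min\Big\{\E(u)\ \text{ s.t. }\int_\Omega mu^2=1\Big\}.
\]
Small values of $\lambda_1$ favor life: under mild assumptions on $\mu$, equation~\eqref{LOG} has a nontrivial nonnegative solution when $\lambda_1(m)<1$, see \cite[Theorem~1.4]{DPV}. Given $a>0$ and $b>h>0$, we therefore study
\[
\ul:=\inf\Big\{\lambda_1(m)\ \text{ s.t. }-b\le m\le a,\quad \fint_\Omega m=-h,\quad m^+\not\equiv0\Big\}.
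\]
In the notation of \cite{DPV}, $(a,b,h)=(\overline m,\underline m,-m_0)$. It is enough to consider bang-bang resources $m=a\chi_D-b\chi_{\Omega\setminus D}$, for which $|D|=\delta|\Omega|$. Here and in what follows,
\[
\delta:=\frac{b-h}{a+b},\qquad \ve:=\min\{\delta,1-\delta\},\qquad \theta:=1-\frac hb\in(\delta,1),\qquad \rho:=(\ve|\Omega|)^{1/n}.
\]
We call \emph{patch} the set $E:=D$ if $\delta\le1/2$, and $E:=\Omega\setminus D$ otherwise. Thus $|E|=\rho^n$. We also let
\[
\sigma:=1\quad\text{if }\alpha>0,\qquad\qquad\sigma:=s\quad\text{if }\alpha=0.
\]

Theorems 1.7--1.10 in \cite{DPV} concern the two limits
\begin{equation}\label{LIM}
a\nearrow+\infty\ \text{ with $b,h$ fixed},\qquad\text{and}\qquad b\nearrow+\infty\ \text{ with $a,h$ fixed}.
\end{equation}
They state that $\ul\to0$ if $n\ge2\sigma$, and that $\ul$ stays away from zero if $n<2\sigma$. The existence theory of~\cite{DPV} has since been carried over to other operators, see \cite{DPSV,ADV}.

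For the Laplacian, the optimization problem goes back to \cite{CC,LY}, where it is solved on an interval. Mazzoleni, Pellacci and Verzini \cite{MPV1,MPV2} analyzed the limit $b/a\to+\infty$ at fixed~$\delta$, and the limit $\delta\to0$ at fixed~$b/a$. In the latter, $\ul$ is asymptotic to a half-space eigenvalue and $D$ approaches a half-ball. With Ferreri \cite{FMPV}, they proved that this half-ball sits at a point of maximal mean curvature, as the spikes of Ni and Takagi~\cite{NT} do. Their analysis uses the exponential decay of the eigenfunction, which is lost in the limits~\eqref{LIM}. For planar domains and patches of prescribed circular shape, the scaling in~\eqref{LIM} was studied through formal matched asymptotics by Lindsay and Ward~\cite{LW}.
\medskip

Our results are best expressed in terms of the number $\cS$ defined by
\begin{equation}\label{DEFS}
\frac1{\ul}=\frac{ab\,\delta(1-\delta)\,|\Omega|}{h}\;\cS .
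\end{equation}
The first one gives the size of $\ul$ with no restriction on the parameters.

\begin{theorem}\label{T1}
There exists $C=C(\Omega,\alpha,\beta,s)$ such that, for all $a>0$ and $b>h>0$,
\[
\frac{\I}C\le\cS\le C\,\I,\qquad\text{where}\qquad \I:=\int_{\ve/2}^{\theta}t^{\frac{2\sigma}n-2}\,dt .
\]
\end{theorem}

When the patch is small, we can find the exact constant. To state the result, we set
\[
\kappa:=\begin{dcases}\frac{h}{b(1-\delta)}&\text{if }\delta\le1/2,\\ -\frac h{a\delta}&\text{if }\delta>1/2,\end{dcases}
\qquad q:=\frac\kappa{1-\kappa},\qquad\gamma:=\frac{\ve\,q^+}{1-\ve}.
\]
Since $b(1-\delta)-a\delta=h$, we have $\kappa<1$ and $q>-1$. We denote the top order energy by
\[
\T_U(w):=\alpha\int_U|\nabla w|^2\quad\text{if }\alpha>0,\qquad\qquad\T_U(w):=\beta[w]_U^2\quad\text{if }\alpha=0 .
\]
We write $w_A$ for the mean of $w$ on $A$ and, for $A\subset U$,
\[
F_U(A,w):=|A|\,w_A^2+\kappa\int_A(w-w_A)^2-\gamma\int_{U\setminus A}w^2,
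\]
the first two terms being zero if $|A|=0$. With $\HH:=\{x_n>0\}$, we define
\begin{align*}
K(\kappa,\gamma)&:=\sup\big\{F_\HH(A,w)\ \text{ s.t. }A\subset\HH,\ |A|=1,\ \T_\HH(w)\le1,\ w\text{ has compact support in }\R^n\big\},\\
P(q)&:=\sup\Big\{\|u\|_{L^\infty(\Omega)}^2-q\fint_\Omega u^2\ \text{ s.t. }u_\Omega=0,\ \E(u)\le1\Big\}.
\end{align*}

\begin{theorem}\label{T2}
Consider any sequence of parameters $(a,b,h)$ along which $\ve\to0$.
\begin{enumerate}
\item[(i)] If $n>2\sigma$, or if $\theta/\ve$ is bounded, then $K(\kappa,\gamma)$ stays between two positive constants and
\[ \cS=(1+o(1))\,K(\kappa,\gamma)\,\rho^{2\sigma-n}.\]
\item[(ii)] If $n=2\sigma$ and $\theta/\ve\to+\infty$, then
\[
\cS=\frac{1+o(1)}{c_\star}\,\log\frac\theta\ve,\qquad\text{where}\quad c_\star:=\begin{cases}2\pi\alpha&\text{if }n=2,\\ 2\pi^2\beta/3&\text{if }n=1.\end{cases}
\]
\item[(iii)] If $n<2\sigma$ and $\theta/\ve\to+\infty$, then $\cS=(1+o(1))\,P(q)$.
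\end{enumerate}
\end{theorem}

Up to subsequences, these cases cover all possibilities. For $\beta=0$, $n\ge2$ and $b/a$ fixed, (i) is the leading term found in~\cite{MPV2}. The constant $2\pi^2/3$ in~(ii) is specific to condition~\eqref{EXT}: at the boundary, this condition multiplies the logarithmic singularity of the Green function by~$3/2$, whereas a mirror reflection multiplies it by~$2$.

We now return to the limits in \eqref{LIM}, for which we set, respectively,
\[
(M,W,\kappa_0):=\Big(a,\ (b-h)|\Omega|,\ \frac hb\Big)\qquad\text{and}\qquad (M,W,\kappa_0):=\Big(b,\ (a+h)|\Omega|,\ -\frac ha\Big).
\]
For $n\ge3$, let $\omega$ be the smallest positive root of
\begin{equation}\label{BES}
\omega^2J_{\frac n2-2}(\omega)=n(n-2)(1-\kappa_0)\,J_{\frac n2}(\omega),
\end{equation}
where the Bessel functions $J_\nu$ are replaced by the modified ones $I_\nu$ if $\kappa_0<0$.

\begin{cor}\label{COR}
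In both limits in \eqref{LIM}, the ratio between $\ul$ and the quantity in Table~\ref{TAB} tends to~$1$.
\end{cor}

\begin{table}[h]
\centering\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c}
&\textbf{Behavior of $\ul$ as $M\nearrow+\infty$}\\ \hline
$\alpha>0$ and $n\ge3$&$\alpha\,\omega^2\,\big(|B_1|/(2W)\big)^{2/n}\,M^{\frac2n-1}$\\
$\alpha=0$ and $n>2s$&$|\kappa_0|\,K(\kappa_0,0)^{-1}\,W^{-2s/n}\,M^{\frac{2s}n-1}$\\
$\alpha>0$ and $n=2$&$2\pi\alpha|\kappa_0|\,/\,(W\log M)$\\
$\alpha=0$, $n=1$ and $s=1/2$&$2\pi^2\beta|\kappa_0|\,/\,(3W\log M)$\\
$n=1$, with $\alpha>0$ or $s>1/2$&$|\kappa_0|\,/\,\big(W\,P(\kappa_0/(1-\kappa_0))\big)$
\end{tabular}
\medskip
\caption{\em The sharp form of the dichotomy in Theorems 1.7--1.10 of \cite{DPV}.}\label{TAB}
\end{table}

Next we describe the optimal patches, namely those of the bang-bang resources attaining~$\ul$. Whether they are favorable or hostile, they gather at a single point of the boundary.

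\begin{theorem}\label{T3}
Let $n\ge2\sigma$, and let $E$ be optimal patches along a sequence as in \eqref{LIM}. Up to a subsequence, there exist points $p\in\partial\Omega$ and radii $r\to0$ such that $|E\setminus B_r(p)|=o(|E|)$. If $n>2\sigma$, this holds for all radii with $r/\rho\to+\infty$.
\end{theorem}

If classical diffusion is present, we can identify both the shape and the point. Let $G$ be the Green function of $\E$: for $f\in L^2(\Omega)$, the function $Gf:=\int_\Omega G(\cdot,y)f(y)\,dy$ has zero mean and $\E(Gf,\zeta)=\int_\Omega f(\zeta-\zeta_\Omega)$ for all $\zeta$. When $n=2$ and $\alpha>0$, the boundary Robin function is
\[
\cR(p):=\lim_{x\to p}\Big(G(x,p)+\frac1{\pi\alpha}\log|x-p|\Big),\qquad p\in\partial\Omega .
\]
We take the mean curvature $\mathcal H$ of $\partial\Omega$ to be positive for balls.

\begin{theorem}\label{T4}
Let $n\ge2$, $\alpha>0$, $\beta\ge0$, and let $\Omega$ be of class $C^3$. Let $E$ be optimal patches along a sequence as in \eqref{LIM}, and define $r$ by $|B_r|=2|E|$. Up to a subsequence, there exist points $p\in\partial\Omega$, converging to some $p_0$, such that
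\begin{equation}\label{SHAPE}
\big|E\,\triangle\,(\Omega\cap B_r(p))\big|=o(|E|).
\end{equation}
If $n\ge3$, then $p_0$ is a maximum point of $\mathcal H$. If $n=2$, then $p_0$ is a maximum point of $\cR$, and
\begin{equation}\label{TWO}
\cS=\frac1{2\pi\alpha}\Big(\log\frac\pi{2|E|}+\frac12\Big)+\max_{\partial\Omega}\cR+o(1).
\end{equation}
\end{theorem}

For the Laplacian and circular patches, the role of the Robin function was predicted in~\cite{LW}. For $n\ge3$, we stress that Theorem~\ref{T4} holds for all $s\in(0,1)$, although after blow-up the nonlocal energy carries the factor $\rho^{2-2s}$, which for $s>1/2$ exceeds the effect of the curvature. For this reason we do not expand the eigenvalue. Instead, we move the optimizer to another boundary point and estimate the change of its energy.

When $\alpha=0$ and $n>2s$, the constant $K$ is only characterized variationally. For $\alpha=0$ we do not determine the limit shape of the patch, nor which boundary point is selected.
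\medskip

The paper proceeds as follows. Section~\ref{S2} collects the basic tools, and Section~\ref{S3} proves Theorem~\ref{T1}. Sections~\ref{S4} and~\ref{S5} prove Theorem~\ref{T2}, Corollary~\ref{COR} and Theorem~\ref{T3}. Theorem~\ref{T4} is proved in Section~\ref{S6} for $n\ge3$, and in Appendix~\ref{APP} for $n=2$.

\section{Functional analysis setting}\label{S2}

Unless otherwise stated, $C$ and $c$ are positive constants depending only on $\Omega,\alpha,\beta,s$ and, in the limits~\eqref{LIM}, on the fixed parameters. Indices of sequences are omitted.

A function given only in $\Omega$ is extended by \eqref{EXT}. This is the unique extension minimizing $[\,\cdot\,]_\Omega$, see \cite[Theorem~2.1]{DPV}. Comparing with a Sobolev extension, we get $[u]_\Omega\le C\|u\|_{H^s(\Omega)}$. By the Poincar\'e inequality, $\E(u)^{1/2}$ is then equivalent to $\|u-u_\Omega\|_{H^\sigma(\Omega)}$.

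We write $E':=\Omega\setminus E$ and $\Var_A u:=\fint_A(u-u_A)^2$, and we define
\[
\F(E,u):=(u_E-u_{E'})^2+\kappa\Var_Eu-q\Var_{E'}u .
\]

\begin{lem}\label{LS}
We have that $\cS=\max\{\F(E,u)\text{ s.t. }|E|=\rho^n,\ \E(u)\le1\}$, and the maximizing sets are the optimal patches.
\end{lem}

\begin{proof}
Since $\E$ is unchanged by adding constants, $1/\lambda_1(m)$ is the supremum of
\[
\max_{t\in\R}\int_\Omega m(u+t)^2=\int_\Omega mu^2+\frac1{h|\Omega|}\Big(\int_\Omega mu\Big)^2
\]
over $\{\E(u)\le1,\ u_\Omega=0\}$, which is compact in $L^2(\Omega)$. By weak-$*$ compactness, the supremum in $(m,u)$ is attained. By the bathtub principle \cite[Theorem~1.14]{LL}, it is attained by a bang-bang resource. For such a resource, with $D':=\Omega\setminus D$,
\[
\fint_\Omega m(u+t)^2=a\delta\big((u_D+t)^2+\Var_Du\big)-b(1-\delta)\big((u_{D'}+t)^2+\Var_{D'}u\big).
\]
Since $b(1-\delta)-a\delta=h$, the maximum in $t$ equals $ab\,\delta(1-\delta)\F(E,u)/h$. We note for later use that, if $u_{E'}=0$, it is attained at $t=\frac{1-\kappa}\kappa u_E$.
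\end{proof}

A maximizer $(E,u)$ with $u_{E'}=0$ will be called an \emph{optimal pair}. If $\delta\le1/2$ then $q=\frac{1-\theta}{\theta-\delta}$, while otherwise $\theta>1/2$ and $|q|<1$. Hence
\begin{equation}\label{QQ}
q\ge\frac1\theta-3\quad\text{always},\qquad\qquad |q|\le\frac2\theta\quad\text{if }\theta\ge2\ve .
\end{equation}

\begin{lem}\label{LF}
Let $v\in H^\sigma(\R^n)$ and $0<|A|\le y$. Then
\[
\fint_Av^2\le C\,\big\||\xi|^\sigma\hat v\big\|_{L^2}^2\int_{|A|/2}^yt^{\frac{2\sigma}n-2}\,dt+\frac Cy\,\|v\|_{L^2}^2 .
\]
\end{lem}

\begin{proof}
Split $v=v_1+v_2+v_3$ according to whether $|\xi|^n$ lies in $[0,1/y)$, $[1/y,1/|A|)$ or $[1/|A|,+\infty)$, and let $X:=\||\xi|^\sigma\hat v\|_{L^2}^2$. By the Cauchy--Schwarz inequality, $\|v_1\|_\infty^2\le C\|v\|_{L^2}^2/y$ and $\|v_2\|_\infty^2\le CX\int_{|A|}^yt^{2\sigma/n-2}dt$. By Plancherel's theorem, $\fint_Av_3^2\le CX|A|^{2\sigma/n-1}$.
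\end{proof}

The next two results, of a standard type, allow us to localize and to flatten the boundary.

\begin{lem}\label{LC}
Let $\chi=(\chi_j):\R^n\to\ell^2$ satisfy $|\chi|\le1$ and have Lipschitz constant $\Lambda$. Then
\[
\Big(\sum_j\T_U(\chi_jv)\Big)^{1/2}\le\T_U(v)^{1/2}+C\Lambda^\sigma\|v\|_{L^2(U)} .
\]
\end{lem}

\begin{proof}
For $\alpha>0$ this is the product rule. For $\alpha=0$, one point of each pair in $\Q(U)$, say $x$, lies in $U$, and
\[
|\chi(x)v(x)-\chi(y)v(y)|\le|v(x)-v(y)|+|v(x)|\min\{2,\Lambda|x-y|\}.
\]
The claim follows from Minkowski's inequality.
\end{proof}

\begin{lem}\label{LB}
Let $p\in\overline\Omega$ and $r\to0$. There exists a measure preserving map $\Phi$ of $\R^n$, with bi-Lipschitz constant $1+o(1)$, such that $\Omega$ and $\Phi^{-1}(\HH)$ coincide in $B_{\sqrt r}(p)$ and, for all $v$ vanishing outside $B_r(p)$,
\[
\T_\HH(v\circ\Phi^{-1})=(1+o(1))\,\T_\Omega(v),\qquad \E(v|_\Omega)\le(1+o(1))\,\T_\Omega(v),
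\]
uniformly in $p$ and $v$. If $p\in\partial\Omega$, one can take $\Phi(p)=0$. If $B_{\sqrt r}(p)\subset\Omega$, one can take any translation carrying this ball into $\HH$.
\end{lem}

\begin{proof}
If $B_{\sqrt r}(p)$ meets $\partial\Omega$, then in this ball and in suitable coordinates $\Omega=\{x_n>\psi(x')\}$, where $\psi:\R^{n-1}\to\R$ has Lipschitz constant $o(1)$. We take $\Phi(x):=(x',x_n-\psi(x'))$.

In all cases, the Dirichlet integral and the contribution to $[v]_\Omega^2$ of the pairs of points in $B_{\sqrt r}(p)$ change by a factor $1+o(1)$. The latter contribution is at least $cr^{-2s}\|v\|_{L^2(\R^n)}^2$, because $|\Omega\cap B_{2r}(p)\setminus B_r(p)|\ge cr^n$. The other pairs contribute at most $Cr^{-s}\|v\|_{L^2(\R^n)}^2$, both before and after the change of variables. This proves the first formula.

The second one needs a proof only if $\alpha\beta>0$. Then $\|v\|_{L^2(\Omega)}\le Cr\|\nabla v\|_{L^2(\Omega)}$, and interpolation gives $\|v\|_{H^s(\Omega)}\le Cr^{1-s}\|\nabla v\|_{L^2(\Omega)}$.
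\end{proof}

\section{Uniform bounds and proof of Theorem \ref{T1}}\label{S3}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $(E,u)$ be an optimal pair. Since $|E'|\ge|\Omega|/2$, we have $\|u\|_{H^\sigma(\Omega)}\le C$. We apply Lemma~\ref{LF} to a Sobolev extension of $u$, with $y$ a large fixed multiple of $\theta$. Since $\ve\le\theta$, the part of $\|u\|_{L^2}^2$ coming from $E$ can be absorbed, and
\[
\fint_Eu^2\le C\I+\frac1{2\theta}\fint_{E'}u^2 .
\]
Also, $\cS\le\fint_Eu^2-q\fint_{E'}u^2$, because $\kappa<1$. Hence, by \eqref{QQ},
\[
\cS+\frac1{2\theta}\fint_{E'}u^2\le C\I+3\fint_{E'}u^2 .
\]
The last term can be absorbed if $\theta\le1/12$. Otherwise $\I\ge c$, so this term is at most $C\I$. Therefore
\begin{equation}\label{APR}
\cS\le C\I\qquad\text{and}\qquad\int_\Omega u^2\le C\theta\I .
\end{equation}

For the lower bound, fix $c_0>0$ small and then $T$ large. Suppose first that $\theta\ge T\ve$. We take concentric balls $E=B_r$ and $B_R\subset\Omega$ with $|B_R|=c_0\theta|\Omega|$, so that $R\ge2r$. There is a function $\phi$ with $\chi_{B_r}\le\phi\le\chi_{B_R}$ and $\|\phi\|_{H^\sigma(\R^n)}^2\le C/\I$. Indeed, one can take a standard cutoff at scale $r$ if $n>2\sigma$, and at scale $R$ if $n<2\sigma$. If $n=2\sigma$, one takes
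\begin{equation}\label{LCUT}
\phi(x):=\min\Big\{1,\frac{\log^+(R/|x|)}{\log(R/r)}\Big\},
\end{equation}
the case $n=1$ following from the case $n=2$ by the trace theorem. By \eqref{QQ}, $\F(E,\phi)\ge(1-2c_0)^2-4c_0\ge1/2$, and so $\cS\ge c\I$.

If $\theta\le T\ve$, we choose $D$ containing a ball of measure $c_0\ve|\Omega|$, and a standard cutoff $\phi$ supported in this ball. The coefficient of $\Var_D$ in $\F$ is positive and $\delta\le T\ve$, whence $\F(E,\phi)\ge\phi_D^2\ge c$. Since $\E(\phi)\le C\ve^{1-2\sigma/n}\le C/\I$, the proof is complete.
\end{proof}

\section{The half-space problem and proofs of Theorem \ref{T2}(i) and of Theorem \ref{T3} when $n>2\sigma$}\label{S4}

Here we work under the assumptions of Theorem~\ref{T2}(i). We let $2^*:=\frac{2n}{n-2\sigma}$ if $n>2\sigma$, and $2^*:=2$ otherwise. In the second case, constants may depend on the bound for $\theta/\ve$, and \eqref{QQ} gives $\gamma\ge c$ for small $\ve$.

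We have $K\ge c$: take $w$ supported in $A$ if $\kappa\ge0$, and $w$ constant on $A$ if $\kappa<0$ (in which case $\gamma=0$). Moreover, $K\le C$, and every competitor with $F_\HH(A,w)\ge0$ satisfies $\|w\|_{L^{2^*}(\HH)}\le C$. To see this, reflect $w|_\HH$ evenly. If $n>2\sigma$, use the Sobolev inequality. Otherwise, combine $\gamma\int_{\HH\setminus A}w^2\le\int_Aw^2$ with Lemma~\ref{LF} for a large $y$.

The following splitting is in the spirit of concentration-compactness \cite{Li}. What matters is its uniformity in $\kappa$ and $\gamma$, which may be unbounded.

\begin{lem}\label{LL}
Let $A\subset U$, $|A|=1$, $\T_U(v)\le1$ and $\|v\|_{L^{2^*}(U)}\le C$. For small $\eta>0$, there exist disjoint cubes $Q_j$ of side $R=R(\eta)$, sets $A_j\subset A\cap Q_j$ and functions $v_j$ supported in $Q_j$ such that
\[
\sum_j\T_U(v_j)\le1+\eta\qquad\text{and}\qquad F_U(A,v)\le\sum_jF_U(A_j,v_j)+C\eta .
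\]
\end{lem}

\begin{proof}
We replace $v$ with $(|v|-\eta)^+\operatorname{sign}v$. This does not increase the energy, the variance on $A$, or $|v|$. The positive coefficients in $F_U$ are at most $1$, so $F_U$ decreases by at most $C\eta$. Now $\int_Uv^2\le C\eta^{2-2^*}$.

Take a grid of cubes $Q_j$ of side $R$, and let $Q_j'$ be the concentric cubes of side $(1-\eta^2)R$. Let $Y:=\R^n\setminus\bigcup Q_j'$. Averaging over the translations of the grid, we can assume that $\int_{A\cap Y}(1+v^2)\le C\eta^2$. We set $v_j:=\chi_jv$, where $\chi_j$ is a cutoff between $Q_j'$ and $Q_j$, and $\tilde v:=\sum v_j$. For large $R$, the energy bound follows from Lemma~\ref{LC}.

Let $A_j:=A\cap Q_j$ if $\kappa\ge0$, and $A_j:=A\cap Q_j'$ if $\kappa<0$. Then $F_U(\bigcup A_j,\tilde v)\ge F_U(A,v)-C\eta$. In the first case, this holds since $|\tilde v|\le|v|$ and $\|\tilde v-v\|_{L^2(A)}\le C\eta$. In the second case, it holds since $\gamma=0$ and $\int_A(v-v_A)^2$ is monotone in $A$. Finally,
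\[
F_U(A,w)=\kappa\int_Aw^2+\frac{1-\kappa}{|A|}\Big(\int_Aw\Big)^2-\gamma\int_{U\setminus A}w^2,
\]
so that $F_U(\bigcup A_j,\tilde v)\le\sum F_U(A_j,v_j)$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Given an optimal pair $(E,u)$ and a point $p$, we set
\begin{equation}\label{BLOW}
U:=\frac{\Omega-p}\rho,\qquad A:=\frac{E-p}\rho,\qquad v(x):=\rho^{\frac n2-\sigma}u(p+\rho x).
\end{equation}
Then $\T_U(v)\le1$. Also $\|v\|_{L^{2^*}(U)}\le C$, by the Sobolev inequality or by \eqref{APR}. Moreover, $\rho^{n-2\sigma}\cS=F_U(A,v)+o(1)$. Indeed, the error occurs only if $q<0$, in which case $n>2\sigma$ and it is $O(\rho^{n-2\sigma})$.

By scaling, $F_\HH(X,w)\le K|X|^{2\sigma/n}\T_\HH(w)$ for every $X\subset\HH$ of finite measure and every compactly supported $w$. We use this for each piece given by Lemma~\ref{LL}, after flattening it by Lemma~\ref{LB}. For fixed $\eta$, we obtain
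\begin{equation}\label{UP}
\rho^{n-2\sigma}\cS\le K\max_j|A_j|^{2\sigma/n}+C\eta+o(1).
\end{equation}
This gives the upper bound.

Conversely, apply Lemma~\ref{LL} with $U=\HH$ to a competitor with value at least $K-\eta$. For some $j$ we have $F_\HH(A_j,v_j)\ge(K-C\eta)\T_\HH(v_j)>0$, which forces $|A_j|\ge1-C\eta$. After a dilation and a normalization, we get a competitor $(A,w)$ with value at least $K-C\eta$, with $A$ and the support of $w$ in a ball of radius $CR(\eta)$.

We shrink this pair by the factor $\rho$, so that it lives in a ball of radius $r=CR(\eta)\rho$, and we carry it to $\Omega$ by Lemma~\ref{LB}. We use a translation if the center is at distance larger than $\sqrt r$ from $\partial\HH$. Otherwise we translate along $\partial\HH$ and use the lemma at a boundary point, with radius $3\sqrt r$. In the variables \eqref{BLOW}, the mean of the new function outside the patch tends to zero, and its variance there is at most its mean square. Thus $\rho^{n-2\sigma}\cS\ge K-C\eta-o(1)$.
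\end{proof}

In the rest of this section, $n>2\sigma$ and we consider the limits \eqref{LIM}. Then $\kappa\to\kappa_0\ne0$ and $\gamma\to0$. Moreover
\begin{equation}\label{K0}
K(\kappa,\gamma)\to K_0:=K(\kappa_0,0).
\end{equation}
Indeed, the lower bound follows by fixing a competitor, and the upper bound from $\gamma\ge0$ and $\int_Aw^2\le C$. We compare $K_0$ with
\[
K_*:=\sup\Big\{F(g,w):=\kappa_0\int gw^2+(1-\kappa_0)\Big(\int gw\Big)^2\Big\},
\]
where $0\le g\le1$, $\int_{\R^n}g=1$, $w\in L^{2^*}(\R^n)$ and $\T_{\R^n}(w)\le1$. We recall that compactly supported functions are dense in this homogeneous Sobolev space. Let $B$ be the ball of measure one centered at the origin.

\begin{lem}\label{LW}
We have that $K_*<K_0$. If $\alpha>0$, then
\[
K_0=2^{2/n}K_*=\frac{|\kappa_0|}{\alpha\omega^2}\Big(\frac2{|B_1|}\Big)^{2/n},
\]
and, up to translations and sign, $K_*$ has only one maximizer $(\chi_B,w)$. The function $w$ is radial and strictly decreasing, and $z:=\kappa_0w+(1-\kappa_0)w_B$ is positive.
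\end{lem}

\begin{proof}
We can assume that $\int gw\ge0$. We have
\[
F(g,w)=\max_{t\in\R}\Big(\kappa_0\int g(w+t)^2-\frac{\kappa_0\,t^2}{1-\kappa_0}\Big),
\]
and the maximum is attained at $t=\frac{1-\kappa_0}{\kappa_0}\int gw$. For this $t$, let $\tilde w:=|w|$ if $\kappa_0>0$, and $\tilde w:=\min\{|w|,-t\}$ if $\kappa_0<0$. Then $\kappa_0(\tilde w+t)^2\ge\kappa_0(w+t)^2$, and the left side is a strictly increasing function of $\tilde w$. By the bathtub principle, the symmetric decreasing rearrangement satisfies $F(\chi_B,\tilde w^*)\ge F(g,w)$. Rearrangement does not increase $\T_{\R^n}$ (see \cite{AL} for $\alpha=0$). By compactness in $L^2(B)$, the value $K_*$ is thus attained by some $(\chi_B,w)$, with $w\ge0$ radial and nonincreasing.

Let $\alpha=0$, and translate this pair so that $B\subset\HH$. The function $w$ is weakly $s$-harmonic outside $\overline B$. It cannot vanish identically outside $\HH$, as one sees by testing with a nonnegative bump supported there. Hence it is not constant there, and $\T_\HH(w)<\T_{\R^n}(w)$. This gives $K_0>K_*$.

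Let now $\alpha>0$. Even reflection and scaling give $K_0=2^{2/n}K_*$. The Euler--Lagrange equation is $-\alpha K_*\Delta w=\chi_Bz$, that is, $-\alpha K_*\Delta z=\kappa_0\chi_Bz$. Set $\nu:=n/2-1$ and $y:=|B_1|^{1/n}|x|$, and define $\omega>0$ by $\alpha K_*\omega^2|B_1|^{2/n}=|\kappa_0|$. Up to a factor, $z=y^{-\nu}J_\nu(\omega y)$ in $B$, with $I_\nu$ in place of $J_\nu$ if $\kappa_0<0$, and $z=z_\infty+\text{const}\cdot y^{2-n}$ outside $B$. This determines $w$.

We have $z>0$ in $B$. This is clear if $\kappa_0>0$, and otherwise it follows from $I_\nu>0$ and $z_B=w_B>0$. Consequently $w'<0$ away from the origin, and $z>0$ everywhere. If $\kappa_0>0$, it also follows that $\omega<j_1$, where $j_k$ denote the positive zeros of $J_{\nu+1}$. Matching derivatives at $y=1$, we find
\[
z_\infty=\frac{\omega J_{\nu-1}(\omega)}{n-2},\qquad z_B=\frac{nJ_{\nu+1}(\omega)}\omega,
\]
and similarly for $I_\nu$. Since $z_\infty=(1-\kappa_0)z_B$, we obtain \eqref{BES}. The root is the smallest one, because
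\[
\frac{\omega^2J_{\nu-1}(\omega)}{J_{\nu+1}(\omega)}=n(n-2)-\omega^2-2(n-2)\sum_k\frac{\omega^2}{j_k^2-\omega^2}
\]
is decreasing in $\omega^2\in(-\infty,j_1^2)$, negative values corresponding to the modified functions.

Finally, if $(g,w)$ is any maximizer, then $\tilde w^*$ is the profile just found, and it has the same Dirichlet energy as $\tilde w$. By \cite{BZ}, a nonnegative function with the same Dirichlet energy as its rearrangement is a translate of it, provided that the gradient of the latter is nonzero a.e.\ in its positivity set. Hence $\tilde w$ is a translate of the profile, and then so is $w$. The equality case of the bathtub principle identifies $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} when $n>2\sigma$]
By \eqref{UP}, for every small $\eta$ some cube of side $R(\eta)$ eventually contains a part of $A$ of measure at least $1-C\eta$. Any two such cubes intersect. Hence we can choose $p\in\Omega$ in \eqref{BLOW} so that the functions $\chi_A$ are tight.

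Suppose that $\dist(p,\partial\Omega)/\rho\to+\infty$ along a subsequence. We can assume that $\chi_A\rightharpoonup g$ weakly-$*$ and $v\to w$ in $L^2_{\rm loc}(\R^n)$, with $(g,w)$ admissible for $K_*$. Tightness and the bound in $L^{2^*}$ give $\int_Av^k\to\int gw^k$ for $k=1,2$. So $K_0\le F(g,w)\le K_*$, against Lemma~\ref{LW}. Thus $\dist(p,\partial\Omega)\le C\rho$, and we can take $p\in\partial\Omega$.
\end{proof}

\section{Low dimensions and end of the proofs of Theorems \ref{T2} and \ref{T3}}\label{S5}

Let first $n=2\sigma$. We set $c_1=c_2:=\frac1{2\pi\alpha}$ if $n=2$, and $c_1:=\frac1{\pi^2\beta}$, $c_2:=\frac1{2\pi^2\beta}$ if $n=1$. In both cases $c_1+c_2=n/c_\star$. Denoting by $\bar y$ the reflection of $y$ across $\partial\HH$, we let
\[
G_\HH(x,y):=-c_1\log|x-y|-c_2\log|x-\bar y| .
\]

\begin{lem}\label{LG}
Let $w$ have compact support. Let $\phi\in L^\infty(\HH)$ have bounded support and zero integral. Then
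\[
\Big(\int_\HH\phi w\Big)^2\le\T_\HH(w)\Big(\iint_{\HH\times\HH}G_\HH(x,y)\phi(x)\phi(y)\,dx\,dy+C\|\phi\|_{L^1}^2\Big).
\]
\end{lem}

\begin{proof}
If $n=2$, then $G_\HH$ is the Neumann Green function of $\HH$, and the claim is the Cauchy--Schwarz inequality.

If $n=1$, we use the Mellin transform, which was applied to condition \eqref{EXT} in \cite{DRVW} to study boundary regularity. By truncation we can assume $w$ bounded. Since the cutoffs \eqref{LCUT} have vanishing energy as $R/r\to+\infty$, we can also assume that $w=0$ near the origin. Let $f(t):=w(e^t)$ and $g(t):=w(-e^t)$. Then
\begin{equation}\label{MEL}
[w]_\HH^2=\frac12\iint\frac{(f(t)-f(t'))^2}{4\sinh^2\frac{t-t'}2}\,dt\,dt'+\iint\frac{(f(t)-g(t'))^2}{4\cosh^2\frac{t-t'}2}\,dt\,dt'.
\end{equation}
With $z:=\pi\xi$, one has
\begin{equation}\label{SYM}
\int_\R\frac{1-\cos\xi t}{4\sinh^2(t/2)}\,dt=z\coth z-1,\qquad\int_\R\frac{\cos\xi t}{4\cosh^2(t/2)}\,dt=\frac z{\sinh z}.
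\end{equation}
Using Plancherel's theorem and minimizing in $\hat g(\xi)$, we get
\[
[w]_\HH^2\ge\frac1{2\pi}\int\Sigma\,|\hat f|^2\,d\xi,\qquad\text{where}\quad\Sigma:=z\coth z-\frac{z^2}{\sinh^2z}.
\]
Hence, with $\psi(t):=e^t\phi(e^t)$, we have $(\int\phi w)^2\le[w]_\HH^2\cdot\frac1{2\pi}\int|\hat\psi|^2/\Sigma$.

On the other hand,
\[
-\log|e^t\mp e^{t'}|=-\frac{t+t'}2-\frac{|t-t'|}2+\sum_{k\ge1}\frac{(\pm1)^k}k\,e^{-k|t-t'|}.
\]
On functions with zero integral, these kernels act as the Fourier multipliers $\xi^{-2}+2\sum_k(\pm1)^k/(k^2+\xi^2)$, which equal $\pi^2\coth z/z$ and $\pi^2/(z\sinh z)$ respectively. Therefore
\[
\beta\iint G_\HH\,\phi\,\phi=\frac1{2\pi}\int\frac{2\cosh z+1}{2z\sinh z}\,|\hat\psi|^2\,d\xi .
\]
Both this multiplier and $1/\Sigma$ are $\frac3{2z^2}+O(1)$ at the origin, and $1/|z|$ up to exponentially small terms at infinity. So their difference is integrable. Since $|\hat\psi|\le\|\phi\|_{L^1}$, the claim follows.
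\end{proof}

\begin{lem}\label{LA}
Let $w$ be supported in a ball of radius $R\ge\rho$, and let $A\subset\HH$ with $|A|\le\rho^n$. Then
\[
\|w\|_{L^2(A)}\le\T_\HH(w)^{1/2}\bigg[\bigg(\int_A\Big(c_1\log\frac R\rho+c_2\log\frac{x_n+R}{x_n+\rho}\Big)dx\bigg)^{1/2}+C\rho^{n/2}\bigg].
\]
\end{lem}

\begin{proof}
Tile $\HH$ with cubes $Q$ of side $\rho$. By the Poincar\'e inequality, $\sum_Q\int_Q(w-w_Q)^2\le C\rho^n\T_\HH(w)$. Let $Q$ meet the support of $w$, and let $x\in Q$. Let $Q'$ be the cube of side $R$ centered at $x+10Re_n$, on which $w=0$. Up to $O(1)$, the mean of $G_\HH$ is $-c_1\log\rho-c_2\log(x_n+\rho)$ on $Q\times Q$, and $-c_1\log R-c_2\log(x_n+R)$ on $Q\times Q'$ and on $Q'\times Q'$. Lemma~\ref{LG}, with $\phi:=\chi_Q/|Q|-\chi_{Q'}/|Q'|$, gives
\[
w_Q^2\le\T_\HH(w)\Big(c_1\log\frac R\rho+c_2\log\frac{x_n+R}{x_n+\rho}+C\Big).
\]
We integrate over $A$ and use the triangle inequality.
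\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii), and of Theorem \ref{T3} when $n=2\sigma$]
Let $L:=\log(\theta/\ve)$ and $R^n:=\theta L^{-1/2}$. Then $R\to0$ and $\log(R/\rho)=(1+o(1))L/n$.

Take $\phi$ as in \eqref{LCUT}, with $|B_r|=2\rho^n$. We claim that $\T_\HH(\phi)\le c_\star/(n\log(R/r))$. This is immediate if $n=2$. If $n=1$, we use \eqref{MEL} with $g=f$ and the bound $\|f(\cdot+t)-f\|_{L^2}^2\le t^2/\log(R/r)$. The claim follows since, by \eqref{SYM}, the two kernels have second moments $2\pi^2/3$ and $\pi^2/3$. We carry the pair $(B_r\cap\HH,\phi)$ to $\Omega$ by Lemma~\ref{LB}. By \eqref{QQ}, the resulting value of $\F$ is at least $1-CR^n/\theta$. Hence $\cS\ge(1-o(1))L/c_\star$.

Now let $(E,u)$ be an optimal pair, and let $v:=(|u|-L^{2/5})^+$. By the Gagliardo--Nirenberg inequality and \eqref{APR},
\[
\int_\Omega v^2\le L^{-8/5}\int_\Omega u^6\le CL^{-8/5}\|u\|_{L^2(\Omega)}^2\|u\|_{H^\sigma(\Omega)}^4\le C\theta L^{-3/5}=o(R^n).
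\]
Take a partition $\sum\chi_j^2=1$, with Lipschitz constant $C/R$, subordinate to balls $B^j$ of radius $R/4$. By Lemma~\ref{LC}, $\sum\T_\Omega(\chi_jv)\le1+o(1)$. Let $\iota_j:=1$ if $\dist(B^j,\partial\Omega)\le\sqrt R$, and $\iota_j:=0$ otherwise. Applying Lemmata~\ref{LB} and~\ref{LA} to each $\chi_jv$, we obtain
\[
\fint_Ev^2\le\frac Ln\,\max_j\frac{(c_1+\iota_jc_2)\,|E\cap B^j|}{|E|}+o(L).
\]
Since $\cS\le\fint_Eu^2+C$ and $|u|\le v+L^{2/5}$, the same bound holds for $\cS$. This proves (ii). A comparison with the lower bound shows that some $B^j$ with $\iota_j=1$ contains a fraction $1-o(1)$ of $E$, which proves Theorem~\ref{T3} in this case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
Here $n=1$, and $\cS$ is comparable to $\Theta:=\theta^{2\sigma-1}$ by Theorem~\ref{T1}. Letting $|A|\to0$ in Lemma~\ref{LF}, we see that $\|u\|_\infty^2\le C\Theta+\frac1{2\theta}\fint_\Omega u^2$ whenever $\|u\|_{H^\sigma(\Omega)}\le C$. By \eqref{APR}, optimal pairs thus satisfy $\|u\|_\infty^2\le C\Theta$. By the argument leading to \eqref{APR}, so do the competitors for $P(q)$ with nonnegative value.

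For functions with this bound, replacing $u_{E'}$ and $\Var_{E'}u$ with $u_\Omega$ and $\Var_\Omega u$ changes $\F$ by at most $C(1+|q|)\ve\Theta=o(\Theta)$. Since $\kappa<1$, it follows that $\cS\le P(q)+o(\Theta)$.

Conversely, $P(q)$ is attained, because $H^\sigma(\Omega)$ embeds compactly into $C(\overline\Omega)$. Let $u$ be a maximizer, with $\|u\|_\infty=u(p)$. Then $|q|\fint_\Omega u^2\le u(p)^2$ and $2u(p)^2\ge P(q)\ge c\Theta$. Let $E\subset\Omega$ be an interval of length $\rho$ with $p\in\overline E$, and let $\tilde u:=\min\{u,\inf_Eu\}$. The oscillation of $u$ in $E$ is at most $C\ve^{\sigma-1/2}=o(u(p))$, so $|\tilde u-u|\le o(1)|u|$ in $\Omega$. Since $\E(\tilde u)\le1$ and $\Var_E\tilde u=0$, we conclude that $\cS\ge\F(E,\tilde u)\ge P(q)-o(\Theta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
In the limits \eqref{LIM}, we have $M\rho^n\to W$ and $\theta\ge c$, and the factor in front of $\cS$ in \eqref{DEFS} tends to $W/|\kappa_0|$. The result follows from Theorem~\ref{T2}, formula \eqref{K0}, Lemma~\ref{LW} and the Lipschitz continuity of $P$.
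\end{proof}

\section{The role of the mean curvature and proof of Theorem \ref{T4} when $n\ge3$}\label{S6}

We can assume that $\alpha=1$. We use the blow-up \eqref{BLOW} at the points $p\to p_0$ given by Theorem~\ref{T3}, with $e_n$ as inner normal. With $A':=U\setminus A$, we have $v_{A'}=0$ and
\[
\E_\rho(v):=\int_U|\nabla v|^2+\beta\rho^{2-2s}[v]_U^2=1 .
\]
As in the proof of Theorem~\ref{T3}, a subsequence of $(\chi_A,v)$ has a limit $(g,w)$ on $\HH$, with $\T_\HH(w)\le1$ and $F(g,w)\ge K_0$. After reflection and scaling, this is a maximizer for $K_*$. We apply Lemma~\ref{LW}. Moving $p$ by $O(\rho)$ along $\partial\Omega$, and changing the sign of $v$ if needed, we find that $g$ is the indicator of $B_{r_0}\cap\HH$, where $|B_{r_0}|=2$, and that $w$ is the corresponding radial profile, with $\T_\HH(w)=1$. As a consequence,
\begin{equation}\label{CONV}
\chi_A\to g\ \text{ in }L^1,\qquad\chi_U\nabla v\to\chi_\HH\nabla w\ \text{ in }L^2,\qquad\beta\rho^{2-2s}[v]_U^2\to0 .
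\end{equation}
This proves \eqref{SHAPE}. To locate $p_0$, we need decay estimates. The Euler--Lagrange equation for $\F$ reads
\begin{equation}\label{EL}
\E_\rho(v,\zeta)=\int_Uf\zeta,\qquad\text{where}\quad\rho^{n-2}\cS\,f:=\chi_AZ-\frac{\chi_{A'}}{|A'|}(v_A+qv),\qquad Z:=\kappa v+(1-\kappa)v_A .
\end{equation}
By the last remark in the proof of Lemma~\ref{LS} and the bathtub principle, $\operatorname{ess\,inf}_A\kappa Z^2\ge\operatorname{ess\,sup}_{A'}\kappa Z^2$. By Lemma~\ref{LW}, $\kappa Z^2$ converges locally in $\HH$ to a strictly decreasing radial function, whose value at infinity is $\lim\kappa(1-\kappa)^2v_A^2$. Hence $\kappa Z^2\ge\kappa(1-\kappa)^2v_A^2+c$ in $A$, and so
\begin{equation}\label{FB}
|v|\ge c\ \text{ in }A,\qquad|f|\le C\chi_A|v|+C\rho^n(1+|v|),\qquad\|f\|_{L^1(U)}\le C .
\end{equation}

Let $e(r):=r^{-1}$ if $n=3$, and $e(r):=r^{-3/2}$ if $n\ge4$. Let $\phi_r(x):=\phi_1(x/r)$, where $\phi_1:\R^n\to[0,1]$ is smooth, vanishes in $B_1$ and equals $1$ outside $B_2$. We denote by $N(r)$ the contribution to $\beta\rho^{2-2s}[v]_U^2$ of the pairs outside $B_r\times B_r$.

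\begin{lem}\label{LD}
For small $\rho$ we have $\fint_U(|v|+v^2)\le C\rho^{n-2}$ and, for $1\le r\le1/\rho$,
\[
\frac1{r^2}\int_{B_r}v^2+\E_\rho(\phi_rv)+\int_{U\setminus B_r}|\nabla v|^2+\|v\|_{L^{2^*}(U\setminus B_r)}^2+N(r)\le Ce(r).
\]
\end{lem}

\begin{proof}
The Sobolev--Poincar\'e inequality of $\Omega$ rescales to $\|\zeta-\zeta_U\|_{L^{2^*}(U)}^2\le C\E_\rho(\zeta)$, and the mean can be replaced by a median. Let $v_0$ be a median of $v$ in $U$. Following Stampacchia \cite{St}, we test \eqref{EL} with the truncation $\zeta$ of $v-v_0$ at the levels $\pm t$. This gives $\E_\rho(\zeta)\le Ct$, whence
\[
|U\cap\{|v-v_0|>t\}|\le Ct^{-\frac n{n-2}}.
\]
Thus $\fint_U|v-v_0|\le C\rho^{n-2}$. Since $v_{A'}=0$, we get $|v_0|\le C\rho^{n-2}$. As $|U|\le C\rho^{-n}$, both bounds then hold with $v$ in place of $v-v_0$. The bound on $\fint_Uv^2$ follows from $\|u\|_{L^2(\Omega)}\le C$.

Let $R_0:=C/\rho\ge4/\rho$ be such that $U\subset B_{R_0/2}$. By \eqref{EXT}, $|v|\le C\rho^{n-2}$ outside $B_{R_0}$. At a point of $B_{R_0}$ at distance $d>0$ from $U$, the denominator in \eqref{EXT} is at least $cd^{-2s}$. So $|v|$ is bounded there by a multiple of the maximal function of $\chi_Uv$. By the maximal theorem,
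\[
|B_{R_0}\cap\{|v|>t\}|\le C\min\big\{t^{-\frac n{n-2}},\,t^{-2^*}\big\}.
\]
Integrating in $t$, we obtain $\int_{B_r}v^2\le Cr^2e(r)$ for $1\le r\le R_0$.

Let now $\zeta(x):=\zeta_1(x/r)$, where $\zeta_1$ is a fixed smooth function, constant outside a compact set. We have $\int(\zeta(x)-\zeta(y))^2|x-y|^{-n-2s}dy\le Cr^n(r+|x|)^{-n-2s}$. By a dyadic decomposition, the integral over $\R^n$ of $v^2$ against this weight is at most $Cr^{2-2s}e(r)$. We also have
\[
\big((\zeta v)(x)-(\zeta v)(y)\big)^2=(v(x)-v(y))\big((\zeta^2v)(x)-(\zeta^2v)(y)\big)+v(x)v(y)(\zeta(x)-\zeta(y))^2 .
\]
Therefore, testing \eqref{EL} with $\zeta^2v$,
\begin{equation}\label{CAC}
\E_\rho(\zeta v)=\int_Uf\zeta^2v+\int_Uv^2|\nabla\zeta|^2+O\big((\rho r)^{2-2s}e(r)\big).
\end{equation}
We take $\zeta:=\phi_r$, with $r\ge r_0$. By \eqref{FB}, and since $\rho^{n-2}\le e(r)$,
\[
\E_\rho(\phi_rv)\le C|A\setminus B_r|^{2/n}\|\phi_rv\|_{L^{2^*}(U)}^2+Ce(r),\qquad\|\phi_rv\|_{L^{2^*}(U)}^2\le C\E_\rho(\phi_rv)+C\rho^{n-2}.
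\]
As $|A\setminus B_{r_0}|\to0$, both left sides are at most $Ce(r)$. Writing $v=\phi_rv+(1-\phi_r)v$, we also get
\begin{equation}\label{NN}
N(4r)\le2\beta\rho^{2-2s}[\phi_rv]_U^2+C(\rho r)^{2-2s}e(r).
\end{equation}
These estimates prove the claim for large $r$. For bounded $r$ it follows from $\E_\rho(v)=1$.
\end{proof}

In dimension three, all the scales between $1$ and $1/\rho$ feel the curvature equally, so we need the profile of $v$ at these scales too.

\begin{lem}\label{L3}
Let $n=3$, $r\to+\infty$ and $\rho r\to0$, and set $V(x):=rv(rx)$. Then $rN(r)\to0$, and
\[
\chi_{U/r}\nabla V\to\chi_\HH\nabla\frac{c_0}{|x|}\quad\text{in }L^2_{\rm loc}(\R^3\setminus\{0\}),\qquad\text{where }c_0:=\frac1{2\pi K_0}\int gw>0 .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{LD}, a subsequence of $V$ converges to some $V_\infty$, weakly in $H^1$ and strongly in $L^2$, locally away from the origin and up to the boundary. Moreover, $\int_{B_t\cap\HH}V_\infty^2\le Ct$ for all $t>0$.

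Test \eqref{EL} with $\zeta_1(x/r)$, where $\zeta_1\in C_c^\infty(\R^3)$ is constant near the origin. The nonlocal term is at most $C(N(cr)\rho^{2-2s}r^{3-2s})^{1/2}\le C(\rho r)^{1-s}$. Since $\int_AZ=v_A$, we obtain $\int_\HH\nabla V_\infty\cdot\nabla\zeta_1=2\pi c_0\zeta_1(0)$. So the even extension of $V_\infty$ is harmonic outside the origin, and it is bounded by $C/|x|$ by the mean value property. It follows that $V_\infty=c_0/|x|$.

Now take $\zeta_1\in C_c^\infty(\R^3\setminus\{0\})$ in \eqref{CAC}. By \eqref{FB} and Lemma~\ref{LD},
\[
r\int_U|f\zeta^2v|\le C|A\setminus B_{cr}|^{2/3}+C(\rho r)^3\to0 .
\]
Hence $r\E_\rho(\zeta v)\to\int_\HH V_\infty^2|\nabla\zeta_1|^2=\int_\HH|\nabla(\zeta_1V_\infty)|^2$. By lower semicontinuity, the gradients converge strongly and $r\beta\rho^{2-2s}[\zeta v]_U^2\to0$. Choosing $\zeta:=\phi_r-\phi_{Tr}$, and using \eqref{NN} and Lemma~\ref{LD}, we get $\limsup rN(4r)\le C/T$ for every $T>2$.
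\end{proof}

\begin{proof}[Proof of Theorem \ref{T4} when $n\ge3$]
Let $\ell:=\rho\log(1/\rho)$ if $n=3$, and $\ell:=\rho$ if $n\ge4$. Fix $p^*\in\partial\Omega$. In tangent coordinates at $p$ and at $p^*$, the set $\Omega$ coincides in $B_{8r_1}$ with $\{x_n>\psi(x')\}$ and $\{x_n>\psi^*(x')\}$ respectively. Here $r_1$ is small and fixed, and $\psi,\psi^*$ have Lipschitz constant at most $1/10$ in $\R^{n-1}$. Let $U^*$ be the blow-up of $\Omega$ at $p^*$, with energy $\E_\rho^*$. Let $R:=r_1/\rho$, and note that $e(R)=o(\ell)$.

We first cut off $v$, by setting $\hat v:=(1-\phi_R)v$. By \eqref{EL}, \eqref{FB} and Lemma~\ref{LD},
\[
\E_\rho(\hat v)=1-2\int_Uf\phi_Rv+\E_\rho(\phi_Rv)=1+O(e(R)).
\]
Then we define
\[
\varphi(x'):=\frac{(\psi^*-\psi)(\rho x')}\rho,\qquad\Psi(x):=x+\varphi(x')e_n,\qquad v^*:=\hat v\circ\Psi^{-1}.
\]
The map $\Psi$ preserves measure, and $\Psi^{-1}(U^*)$ coincides with $U$ in $B_{6R}$. In this ball,
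\[
\nabla\varphi=\rho\,\mathsf Bx'+O(\rho^2|x|^2),\qquad\text{with}\quad\operatorname{tr}\mathsf B=(n-1)\big(\mathcal H(p^*)-\mathcal H(p)\big).
\]

We compare the nonlocal energies of $\hat v$ and $v^*$. The pairs with a point outside $B_{6R}$ contribute to each of them at most $C\rho^2\int_{B_{2R}}v^2=O(e(R))$. On the other pairs, the kernel changes by a factor $1+O(\rho\max\{|x|,|y|\})$. So the difference is at most
\[
C\rho\int_0^RN(r)\,dr+Ce(R)=o(\ell).
\]
The last equality follows from Lemma~\ref{LD}, combined with \eqref{CONV} and dominated convergence if $n\ge4$, and with Lemma~\ref{L3} if $n=3$.

As for the local energies, Lemma~\ref{LD} gives $\rho^2\int_{U\cap B_R}|x|^2|\nabla v|^2\le Ce(R)$. Hence, by the chain rule,
\[
\int_{U^*}|\nabla v^*|^2-\int_U|\nabla\hat v|^2=-2\rho\int_{U\cap B_R}\partial_nv\;\nabla'v\cdot\mathsf Bx'+O(e(R)).
\]
For a radial function $y$, on each half-annulus centered at the origin,
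\[
\int\partial_ny\;\nabla'y\cdot\mathsf Bx'=\frac{\operatorname{tr}\mathsf B}{n-1}\int|\nabla y|^2\,\frac{x_n|x'|^2}{|x|^2}.
\]
If $n\ge4$, we use this with $y=w$, thanks to \eqref{CONV} and the bound $\int_{U\cap B_R\setminus B_T}|x||\nabla v|^2\le CT^{-1/2}$. If $n=3$, each dyadic annulus contributes $O(1)$. By Lemma~\ref{L3}, on those between the radii $T$ and $R/T$ we can replace $v$ with $c_0/|x|$, with errors that are uniformly small for large $T$ and small $\rho$. In both cases, for some $\bar c>0$,
\begin{equation}\label{GAIN}
\E_\rho^*(v^*)=1-\bar c\,\big(\mathcal H(p^*)-\mathcal H(p_0)\big)\,\ell+o(\ell).
\end{equation}

Finally, let $A^*$ be the union of $\Psi(A\cap B_R)$ and a subset of $U^*\setminus\Psi(B_{2R})$ of measure $|A\setminus B_R|$. By \eqref{FB} and Lemma~\ref{LD}, $\int_{A^*}(v^*)^k=\int_Av^k+O(e(R))$ for $k=1,2$. The means of $|v^*|$, $(v^*)^2$ and $v^2$ outside the respective patches are $O(\rho^{n-2})=o(\ell)$. So the value of $\F$ at $(A^*,v^*)$ is $\rho^{n-2}\cS+o(\ell)$. Since $\rho^{n-2}\cS\to K_0>0$, Lemma~\ref{LS} gives $\E_\rho^*(v^*)\ge1-o(\ell)$. By \eqref{GAIN}, $\mathcal H(p^*)\le\mathcal H(p_0)$.
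\end{proof}

\appendix
\section{Proof of Theorem \ref{T4} when $n=2$}\label{APP}

Again we take $\alpha=1$, and we let $d(x):=\dist(x,\partial\Omega)$.

\begin{lem}\label{LR}
There exists $\cR(\cdot,\cdot)\in C(\overline\Omega\times\overline\Omega)$ such that
\[
G(x,y)=-\frac1{2\pi}\log|x-y|-\frac1{4\pi}\log\big(|x-y|^2+4d(x)d(y)\big)+\cR(x,y).
\]
In particular, $\cR(p)=\cR(p,p)$ is well defined and continuous on $\partial\Omega$.
\end{lem}

\begin{proof}
Let $\Omega_y$ be the component of $\Omega$ whose closure contains $y$. Let $\Gamma_y$ be the Neumann Green function of the Laplacian in $\Omega_y$, with pole $y$ and zero mean, extended by zero to the other components. By the $W^{1,t}$ theory for the Neumann problem, $y\mapsto\Gamma_y$ is continuous from $\overline\Omega$ to $W^{1,t}(\Omega)$ for $1<t<2$, and hence to $H^s(\Omega)$.

The kernel $\Gamma$ has the stated form. In the interior this is clear. Near a boundary point, flatten $\partial\Omega$ by a conformal map $\Phi$, which is $C^2$ up to the boundary. Then $\Gamma_y(x)-G_\HH(\Phi(x),\Phi(y))$ locally solves a Neumann problem in $x$ with constant right-hand side, so it is jointly continuous. It remains to note that
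\[
|\Phi(x)-\overline{\Phi(y)}|^2=|\Phi(x)-\Phi(y)|^2+4\Phi_2(x)\Phi_2(y),
\]
and that $|\Phi(x)-\Phi(y)|/|x-y|$ and $\Phi_2(x)/d(x)$ both tend to $|\Phi'(p)|>0$ as $x,y\to p\in\partial\Omega$.

Let $\mathcal B$ be the bilinear form of $\beta[\,\cdot\,]_\Omega^2$, which is bounded on $H^s(\Omega)$. The functionals $\ell_y(\zeta):=\mathcal B(\Gamma_y,\zeta)+\zeta_\Omega-\zeta_{\Omega_y}$ vanish on constants, and depend continuously on $y$ in the dual of $H^s(\Omega)$. Let $z_y\in H^1(\Omega)$ have zero mean and solve $\E(z_y,\cdot)=\ell_y$. Since
\[
\E(\Gamma f,\zeta)=\int_\Omega f(\zeta-\zeta_\Omega)+\int_\Omega f(x)\,\ell_x(\zeta)\,dx,
\]
we have $G(\cdot,y)=\Gamma_y-z_y$. Taking $\zeta:=z_y$ in the same identity gives $z_y(x)=\ell_y(\Gamma_x)-\ell_x(z_y)$, which is jointly continuous.
\end{proof}

We also need a rearrangement inequality. If $0\le g\le\chi_\HH$ and $\int g=1$, then
\begin{equation}\label{RIE}
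\iint G_\HH(x,y)g(x)g(y)\,dx\,dy\le c_\sharp:=\frac1{2\pi}\Big(\log\frac\pi2+\frac12\Big),
\end{equation}
with equality exactly for the indicators of half-discs centered on $\partial\HH$. Indeed, the left side equals $-\frac1{4\pi}\iint\log|x-y|\,\tilde g(x)\tilde g(y)$, where $\tilde g$ is the even extension of $g$. By the Riesz inequality \cite[Theorem~3.7]{LL} and the bathtub principle, for each $t>0$ the integral $\iint_{\{|x-y|<t\}}\tilde g(x)\tilde g(y)$ is maximized by the disc of area $2$. Integrating against $dt/t$ gives \eqref{RIE}, since the mean of $\log|x-y|$ on a disc of radius $r$ is $\log r-1/4$. In case of equality, the support of $\tilde g$ has diameter at most that of the disc. By the equality case of the isodiametric inequality, $\tilde g$ is then the indicator of a disc.

\begin{proof}[Proof of Theorem \ref{T4} when $n=2$]
Let $\Lambda:=\frac1\pi\log\frac1\rho$ and $k:=G-\Lambda$. By Lemma~\ref{LR}, after blowing up at boundary points $p\to p_0$, the kernel $k$ converges to $G_\HH+\cR(p_0)$. Moreover, $k\le C+\frac1\pi\log^+\frac\rho{|x-y|}$.

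Let $p^*$ be a maximum point of $\cR$ on $\partial\Omega$. Take $E=\Omega\cap B_t(p^*)$ of measure $\rho^2$, and $u:=G\chi_E/|E|$. Then
\[
\E(u)=u_E=\Lambda+c_\sharp+\cR(p^*)+o(1),
\]
while $u_{E'}\le0$, and $\Var_Eu$ and $\Var_{E'}u$ are bounded. Hence
\begin{equation}\label{LOW2}
\cS\ge\Lambda+c_\sharp+\max_{\partial\Omega}\cR-o(1).
\end{equation}

Now let $(E,u)$ be a maximizer in Lemma~\ref{LS}, normalized this time by $u_\Omega=0$. Let
\[
\Lambda_E:=\max\Big\{\fint_E\zeta^2\ \text{ s.t. }\zeta_\Omega=0,\ \E(\zeta)\le1\Big\}.
\]
By duality, $\Lambda_E=\fint_E\fint_EG(x,y)f(x)f(y)$ for some $f$ with $\fint_Ef^2=1$. For fixed $T>1$, the kernel $k_T:=\max\{k,-T\}$ has bounded mean square on $E\times E$. Since $G\ge-C$, we have $|G|\le\Lambda+k_T$ for small $\rho$. Thus
\begin{equation}\label{LE}
\Lambda_E\le\Lambda\Big(\fint_E|f|\Big)^2+\fint_E\fint_Ek_T(x,y)\,|f(x)|\,|f(y)|\le\Lambda+C_T .
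\end{equation}
On the other hand, by \eqref{LOW2} and the definition of $\F$,
\begin{equation}\label{LE2}
\Lambda-C\le\cS\le(1-\ve)^{-2}\fint_Eu^2+C\|u\|_{L^2(\Omega)}^2 .
\end{equation}

If $u_\infty$ is a weak limit point of $u$ in $H^1(\Omega)$, then $\fint_Eu_\infty^2=o(\Lambda)$, by \eqref{LE} and the density of bounded functions. So
\[
(1-o(1))\Lambda\le\fint_E(u-u_\infty)^2\le\Lambda_E\big(1-\E(u_\infty)+o(1)\big),
\]
which forces $u_\infty=0$. Hence $u\to0$ in $L^2(\Omega)$, and \eqref{LE2} gives $\Lambda-C\le\cS\le\Lambda_E+o(1)$. By \eqref{LE}, $\fint_E|f|\to1$, that is, $\fint_E(|f|-1)^2\to0$. Using \eqref{LE} again, we obtain, for every fixed $T$,
\begin{equation}\label{UP2}
\cS-\Lambda\le\fint_E\fint_Ek_T+o(1).
\end{equation}

The mean of $k^+$ on $E\times E$ is bounded. By \eqref{LOW2} and \eqref{UP2}, the proportion of pairs in $E\times E$ with $k\le-T$ is therefore at most $C/T+o(1)$, with $C$ independent of $T$. The proportion of those with $|x-y|\le\rho/T$ is at most $\pi/T^2$. By Lemma~\ref{LR} and the inequality $|x-y|^2+4d(x)d(y)\ge d(x)^2$, all the other pairs satisfy $|x-y|+d(x)\le C_T\rho$. Consequently, the sets $A=(E-p)/\rho$ are tight for suitable $p\in\partial\Omega$.

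Along a subsequence, $p\to p_0$ and, after a rotation, $\chi_A\rightharpoonup g$, with $0\le g\le\chi_\HH$ and $\int g=1$. We pass to the limit in \eqref{UP2}, and then let $T\to+\infty$ by monotone convergence. Recalling \eqref{LOW2} and \eqref{RIE}, we get
\[
c_\sharp+\max_{\partial\Omega}\cR\le\liminf(\cS-\Lambda)\le\limsup(\cS-\Lambda)\le\iint G_\HH\,g\,g+\cR(p_0)\le c_\sharp+\cR(p_0).
\]
So equality holds throughout. This proves \eqref{TWO} and shows that $p_0$ maximizes $\cR$. It also shows that $g$ is the indicator of a half-disc, whence $\chi_A\to g$ in $L^1$. Moving $p$ by $O(\rho)$ along $\partial\Omega$, we obtain \eqref{SHAPE}.
\end{proof}

\end{document}
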